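\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}_p}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\legendre}[2]{\genfrac(){}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Metacommutation and modular forms modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F33, 11R52; Secondary 11F27, 11F80, 17A75}

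\begin{document}

\begin{abstract}
Metacommutation of Hurwitz primes is an example of a \emph{piecewise
rotation}: a bijection of a periodic subset of a positive definite
lattice that agrees with a rotation on each congruence class. We prove
that for every piecewise rotation, the signs of the permutations induced
on the vectors of norm $1,2,3,\dots$ are given by the coefficients of a
modular form modulo $2$. In particular, the sign at a prime $p$ is
determined by the Frobenius class of $p$ in a fixed number field, which
need not be abelian. As an application, we show that metacommutation
permutes the primes of the integral octonions, and that its sign obeys a
reciprocity law of this kind although the quaternionic formula fails.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the sign of a permutation of the lattice
points on a sphere. We begin with the example that motivates it. Let
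$\Hu$ be the ring of Hurwitz integers in the quaternions $\Ha$, and write
$\bar x$, $\N(x)=x\bar x$, and $\tr(x)=x+\bar x$ for the conjugate, norm,
and trace. If $P$ and $Q$ are Hurwitz primes of distinct norms $p$ and
$q$, then $PQ=Q'P'$ for some primes $Q'$ and $P'$ of norms $q$ and $p$.
Conway and Smith \cite{CS} call this refactorization
\emph{metacommutation}. For odd $p$ and fixed $Q$, the map $P\mapsto P'$
permutes the $p+1$ classes of primes of norm $p$, and Cohn and Kumar
\cite{CK} proved that its sign is the Legendre symbol $\legendre{q}{p}$.

Their theorem recalls Zolotarev's lemma \cite{Z}, according to which
multiplication by $q$ on $\F_p$ has sign $\legendre{q}{p}$. The two
results have a common explanation, since Forsyth, Gurev, and Shrima
\cite{FGS} identified metacommutation with the action of $PGL_2(\F_p)$ on
the projective line. The later work on other orders and on cycle
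structure \cite{Ch,BC,LM} also rests on an action of a linear group.

We will show that a reciprocity law for the sign holds in far greater
generality, with no such action available. The only feature of
metacommutation that we keep is that $Q'$ depends only on a congruence
class of $P$, so that $P\mapsto Q'^{-1}PQ$ is a rotation on each class.

By a \emph{lattice} we mean a free abelian group $L$ of finite rank
$r\ge1$ with a positive definite quadratic form $\N\colon L\to\Z$, called
the norm. We set $\langle x,y\rangle=\N(x+y)-\N(x)-\N(y)$ and let
$\det L$ be the determinant of this bilinear form. A subset
$\Omega\subseteq L$ has \emph{period} $m$ if $\Omega+mL=\Omega$. A
\emph{piecewise isometry of $L$ with period $m$} is a bijection
$T\colon\Omega\to\Omega$ of such a subset that agrees on each coset of
$mL$ in $\Omega$ with a linear isometry of $L\otimes\Q$. It is a
\emph{piecewise rotation} if all these isometries have determinant $1$.
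We write $T_n$ for the permutation that $T$ induces on the finite set of
vectors of norm $n$ in $\Omega$.

\begin{theorem}\label{theorem:main}
Let $T$ be a piecewise rotation of a lattice of rank $r$. There is a
holomorphic modular form $\sum_{n\ge0}a_ne^{2\pi inz}$ of weight $r$ on
some group $\Gamma_1(M)$, with integer coefficients, such that
\[
\sgn(T_n)=(-1)^{a_n}\qquad\text{for all }n.
\]
\end{theorem}

\begin{corollary}\label{cor:frob}
Let $T$ be a piecewise rotation of $L$ with period $m$, and let
$D=2m\det L$. There are a finite Galois extension $K/\Q$, unramified at
the primes not dividing $D$, and a class function
$\chi\colon\Gal(K/\Q)\to\{\pm1\}$ with $\chi(1)=1$ such that
\[
\sgn(T_p)=\chi(\Frob_p)\qquad\text{for all primes }p\nmid D.
\]
Furthermore, the set of $n$ for which $T_n$ is odd has density zero.
\end{corollary}

When $T$ has finite order, the sign of $T_n$ can be computed from the
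fixed points of finitely many powers of $T$, and these are counted by
theta series. The substance of the theorem lies in the case of infinite
order, where the cycles of $T_n$ can be arbitrarily long and we have no
description of them. Our proof counts inversions instead of cycles,
using an orientation of pairs of lattice points that is defined by
congruences. Pairs that are incongruent modulo $2m$ contribute a theta
series of rank $2r$. The remaining pairs are governed by a homomorphism
from an orthogonal group to an abelian group, which can be evaluated on
reflections.

The field $K$ need not be abelian. For example, let $T=-1$ on $\Z^2$ with
the norm $2x^2+xy+3y^2$. For $p\ne2,23$, the permutation $T_p$ is odd
exactly when $x^3-x-1$ is irreducible modulo $p$. In fact, known
modularity theorems imply that every irreducible two-dimensional Galois
representation in characteristic $2$ occurs, even on the lattice $\Hu$.

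\begin{proposition}\label{prop:converse}
Let $\rho\colon\Gal(\overline\Q/\Q)\to GL_2(\overline\F_2)$ be continuous
and irreducible, and let $\lambda\colon\overline\F_2\to\F_2$ be additive.
There is a piecewise rotation $T$ of $\Hu$ such that
$\sgn(T_p)=(-1)^{\lambda(\tr\rho(\Frob_p))}$ for all but finitely many
primes $p$.
\end{proposition}

Our main application is to the ring $\Oc$ of integral octonions, or
\emph{octavians}, whose metacommutation problem is raised in Chapter~9 of
\cite{CS}. This ring is not associative, so one cannot work with primes
up to multiplication by units. Instead, call an octavian \emph{primary}
if it is congruent to $1$ modulo $2\Oc$. For an odd prime $p$, let $\Pp$
be the set of primary octavians of norm $p$, up to sign. Rehm \cite{R}
proved that $\Pp$ has $p^3+1$ elements, and that an octavian that is not
divisible by $p$, but whose norm is, has exactly one right divisor in
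$\Pp$. Hence if $p\nmid\N(Q)$, the equation $PQ=Q'P'$ defines a map
$\tau_Q\colon P\mapsto P'$ from $\Pp$ to itself.

\begin{theorem}\label{theorem:oct}
For each odd prime $p$, the maps $\tau_Q$ with $p\nmid\N(Q)$ are
permutations of $\Pp$, and they generate the full symmetric group.

For each octavian $Q$ of norm $q\ne0$, there is a finite Galois extension
$K_Q/\Q$, unramified at the primes not dividing $2q$, such that for
$p\nmid2q$ the sign of $\tau_Q$ on $\Pp$ depends only on the Frobenius
class of $p$ in $\Gal(K_Q/\Q)$.
\end{theorem}

The first assertion shows that no small group can take the place of
$PGL_2(\F_p)$. The formula of Cohn and Kumar also fails: we will exhibit
a prime of norm $7$ that induces an odd permutation of the $28$ primes of
norm $3$, although $\legendre{7}{3}=1$. We have not identified $K_Q$ for
general $Q$, and we do not know whether it can always be taken abelian.
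The classification of finite simple groups is used only to prove that the
maps $\tau_Q$ generate the symmetric group.

\section{Inversions and theta series}

The sign of a permutation is usually computed from a linear order, but
any orientation of the pairs will do. This observation can be found in
\cite{Car}. Let $S$ be a set, and let $o(x,y)=-o(y,x)\in\{\pm1\}$ be
defined for distinct $x,y\in S$. We say that a permutation $\pi$ of $S$
\emph{inverts} the unordered pair $\{x,y\}$ if $o(\pi x,\pi y)\ne o(x,y)$.

\begin{lemma}\label{lemma:inv}
If $S$ is finite, then the number of inverted pairs has the same parity
as $\pi$. If furthermore $S$ is the disjoint union of two $\pi$-invariant
subsets, then the number of inverted pairs with one element in each
subset is even.
\end{lemma}

\begin{proof}
Two choices of $o$ differ by a function $c$ on unordered pairs, and
$\prod c(\{\pi x,\pi y\})/c(\{x,y\})=1$. Thus the parity of the number of
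inverted pairs is independent of $o$, and we may assume that $o$ comes
from a linear order. For the second assertion, apply the first to $S$ and
to each of the two subsets.
\end{proof}

For this section and the next, fix a lattice $L$ of rank $r$ and a
positive even integer $M$ divisible by $\det L$. A positive integer is
\emph{$M$-smooth} if it divides a power of $M$, and a subset of a lattice
is \emph{$M$-periodic} if it has an $M$-smooth period. For such a subset
$U$, let
\[
\Theta_U(X)=\sum_{x\in U}X^{\N(x)},
\]
which we also view as a function of $z$ by setting $X=e^{2\pi iz}$. We
will use the classical fact that if $U$ is an $M$-periodic subset of a
lattice of rank $2r$ with $M$-smooth determinant, then $\Theta_U$ is a
holomorphic modular form of weight $r$ on $\Gamma_1(M^j)$ for some $j$.
(It is modular for some $\Gamma(M^j)$ by \cite[\S4.9]{Mi}, and it is
invariant under $z\mapsto z+1$.)

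Let $\MM\subseteq\F_2[[X]]$ be the vector space of reductions modulo $2$
of holomorphic modular forms of weight $r$ with integer coefficients on
the groups $\Gamma_1(M^j)$, for $j\ge1$. The operator
$\sum a_nX^n\mapsto\sum a_{2n}X^n$ preserves the modular forms of any
given weight and even level, so
\begin{equation}\label{eq:U}
F(X^4)\in\MM\quad\text{implies}\quad F(X)\in\MM.
\end{equation}
Let
\[
\psi(X)=\sum_{n\ge1}X^{n^2},
\]
and let $\DD\subseteq\F_2[[X]]$ be spanned by the series $\Theta_U$ for
$M$-periodic $U\subseteq L$, together with the series $\psi(X^c)-\psi(X)$
for $M$-smooth $c$.

\begin{lemma}\label{lemma:product}
If $U\subseteq L$ is $M$-periodic and $F\in\DD$, then
$\Theta_U(X^4)F(X)\in\MM$.
\end{lemma}

\begin{proof}
If $F=\Theta_{U'}$, then the product is the theta series of $U\times U'$
for the norm $4\N(x)+\N(y)$ on $L\oplus L$. If $F=\psi(X^c)-\psi(X)$, let
$\theta=1+2\psi$ be the theta series of $\Z$. The series
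\[
\Theta_U(X^4)\,\theta(X)^{r-1}\,\frac{\theta(X^c)-\theta(X)}{2}
\]
is half the difference of two theta series of rank $2r$, it has integer
coefficients, and it reduces to $\Theta_U(X^4)F(X)$.
\end{proof}

\section{A power series associated to an isometry}

Choose a function $s\colon L\setminus\{0\}\to\{\pm1\}$ with $s(-v)=-s(v)$
that is constant on each coset of $M^{k+2}L$ in $M^kL\setminus M^{k+1}L$,
for every $k\ge0$. Such a function exists because negation fixes none of
these cosets: $M$ is even, so $2v\in M^{k+2}L$ implies $v\in M^{k+1}L$.
By construction,
\begin{equation}\label{eq:s}
s(v')=s(v)\quad\text{whenever $v\notin M^kL$ and $v'\equiv v\pmod{M^{k+1}L}$.}
\end{equation}

Let $G$ be the group of isometries of $L\otimes\Z[1/M]$. A sublattice
$\Lambda\subseteq L$ is \emph{admissible} for $g\in G$ if it has
$M$-smooth index and $g\Lambda\subseteq L$. For instance, $M^kL$ is
admissible for all large $k$. For admissible $\Lambda$, define
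\[
I(g,\Lambda)=\sum_{\substack{\pm v\in\Lambda\setminus\{0\}\\ s(gv)\ne s(v)}}X^{\N(v)}\in\F_2[[X]],
\]
where each pair $\pm v$ is counted once. The condition $s(gv)\ne s(v)$
need not be periodic, because of the vectors that are divisible by high
powers of $M$. Nevertheless, we can compute this series modulo $\DD$.

\begin{proposition}\label{prop:hom}
The class $I(g)$ of $I(g,\Lambda)$ in $\F_2[[X]]/\DD$ does not depend on
$\Lambda$, and $I(gh)=I(g)+I(h)$ for all $g,h\in G$.
\end{proposition}

\begin{proof}
For the first assertion, it suffices to compare admissible lattices
$\Lambda'\subseteq\Lambda$. The difference between the two series is
$\Theta_U$, where
\[
U=\{v\in\Lambda\setminus\Lambda' : s(v)=1\text{ and }s(gv)=-1\}.
\]
Choose $k$ so that $M^kL\subseteq\Lambda'\cap g\Lambda'$. If
$v\in\Lambda\setminus\Lambda'$, then neither $v$ nor $gv$ lies in $M^kL$.
By \eqref{eq:s}, the set $U$ has period $M^j$ as soon as $M^jL$ and
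$g(M^jL)$ are both contained in $M^{k+1}L$. Therefore $\Theta_U\in\DD$.

Now let $\Lambda$ be admissible for both $h$ and $gh$. Then $h\Lambda$ is
admissible for $g$. We have $s(ghv)\ne s(v)$ if and only if exactly one of
$s(hv)\ne s(v)$ and $s(ghv)\ne s(hv)$ holds. Since $\N(hv)=\N(v)$, it
follows that $I(gh,\Lambda)=I(h,\Lambda)+I(g,h\Lambda)$.
\end{proof}

For a nonzero vector $w$, let $r_w$ be the reflection
$v\mapsto v-\langle v,w\rangle w/\N(w)$.

\begin{lemma}\label{lemma:refl}
If $w\in L$ and $\N(w)$ is $M$-smooth, then $r_w\in G$ and $I(r_w)$ is
the class of $\psi$.
\end{lemma}

\begin{proof}
The first assertion is clear from the formula for $r_w$. The lattice
$\Lambda=L\cap r_wL$ is admissible and stable under $r_w$. The reflection
acts as a norm-preserving involution on the set of pairs $\pm v$ counted
by $I(r_w,\Lambda)$, so modulo $2$ only the pairs with $r_wv=\pm v$
matter. Those with $r_wv=v$ are not counted, and those with $r_wv=-v$ all
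are. Hence $I(r_w,\Lambda)=\psi(X^c)$, where $c$ is the norm of a
generator of $\Lambda\cap\Q w$. This generator divides $M^kw$ for some
$k$, so $c$ is $M$-smooth and $\psi(X^c)-\psi(X)\in\DD$.
\end{proof}

To control the level, we need the following standard form of the
Cartan--Dieudonn\'e theorem.

\begin{lemma}\label{lemma:cd}
Let $\ell$ be a prime not dividing $2\det L$. Every isometry of
$L\otimes\Z_{(\ell)}$ is a product of reflections $r_w$ with $w\in L$ and
$\ell\nmid\N(w)$.
\end{lemma}

\begin{proof}
The module $L\otimes\Z_{(\ell)}$ has an orthogonal basis $e_1,\dots,e_r$
whose norms are units. Suppose an isometry $g$ fixes $e_1,\dots,e_{i-1}$.
The vectors $w_\pm=ge_i\pm e_i$ are orthogonal to $e_1,\dots,e_{i-1}$,
and $\N(w_+)+\N(w_-)=4\N(e_i)$, so one of them has unit norm. If it is
$w_-$, then $r_{w_-}g$ fixes $e_1,\dots,e_i$, and if it is $w_+$, then
$r_{e_i}r_{w_+}g$ does. We conclude by induction, after scaling the
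vectors by units so that they lie in $L$.
\end{proof}

\section{Sign of a piecewise isometry}

Let $T\colon\Omega\to\Omega$ be a piecewise isometry of $L$ with period
$m$. Write $\Omega$ as the disjoint union of cosets $\Omega_a$ of $mL$,
and let $g_a$ be the isometry that agrees with $T$ on $\Omega_a$. Taking
differences of elements of $\Omega_a$ shows that $g_a(mL)\subseteq L$.

Fix any prime $\ell\nmid2m\det L$. Each $g_a$ maps $L\otimes\Z_{(\ell)}$
into itself and has determinant $\pm1$, so Lemma~\ref{lemma:cd} expresses
it as a product of reflections $r_w$. Let $M$ be the product of
$2m\det L$ and the norms of all the vectors $w$ that occur. Then
$\ell\nmid M$, and we use this value of $M$ to define $\MM$, $\DD$, and
$s$. By Proposition~\ref{prop:hom} and Lemma~\ref{lemma:refl},
\begin{equation}\label{eq:Ig}
I(g_a)=\begin{cases}0&\text{if }\det g_a=1,\\ \psi&\text{if }\det g_a=-1.\end{cases}
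\end{equation}

Let $E(X)\in\F_2[[X]]$ be the sum of $X^n$ over all $n$ for which $T_n$
is odd, and orient the pairs in $\Omega$ by $o(x,y)=s(x-y)$. Then
\begin{equation}\label{eq:pairs}
E(X^4)=\sum_{\{x,y\}\text{ inverted by }T}X^{2\N(x)+2\N(y)}.
\end{equation}
Indeed, by Lemma~\ref{lemma:inv} the pairs with $\N(x)=\N(y)=n$
contribute $X^{4n}$ exactly when $T_n$ is odd, while the pairs with two
given distinct norms contribute nothing. Let $\Lambda=2mL$, which is
admissible for every $g_a$. We divide the pairs in \eqref{eq:pairs} into
two cases.

\medskip
\noindent\emph{Case} 1: $x-y\notin\Lambda$.
These pairs contribute the theta series of
\[
W=\{(x,y)\in\Omega^2 : x-y\notin\Lambda,\ s(x-y)=1,\ s(Tx-Ty)=-1\}
\]
for the norm $2\N(x)+2\N(y)$ on $L\oplus L$. We claim that $W$ is
$M$-periodic. Choose $k$ so that $M^kL$ is contained in $\Lambda$ and in
every $g_a\Lambda$. Suppose $x\in\Omega_a$, $y\in\Omega$, and
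$Tx-Ty\in M^kL$. Then $Ty=Tx-g_av=T(x-v)$ for some $v\in\Lambda$, and
hence $x-y=v$ because $T$ is injective. Thus if $x-y\notin\Lambda$, then
neither $x-y$ nor $Tx-Ty$ lies in $M^kL$. Adding elements of $M^{k+2}L$
to $x$ and $y$ changes both differences by elements of $M^{k+1}L$, since
$m$ divides $M$. The claim now follows from \eqref{eq:s}, so the
contribution of this case lies in $\MM$.

\medskip
\noindent\emph{Case} 2: $x-y\in\Lambda$.
Set $u=(x+y)/2$ and $v=x-y$. Then $x$, $y$, and $u$ lie in the same coset
$\Omega_a$, and the pairs $\{x,y\}$ in this case correspond bijectively
to the choices of $a$, $u\in\Omega_a$, and
$\pm v\in\Lambda\setminus\{0\}$. The pair is inverted if and only if
$s(g_av)\ne s(v)$, and $2\N(x)+2\N(y)=4\N(u)+\N(v)$ by the parallelogram
law. The contribution of this case is therefore
\[
\sum_a\Theta_{\Omega_a}(X^4)\,I(g_a,\Lambda).
\]
Let $\Omega^-$ be the union of the cosets $\Omega_a$ with $\det g_a=-1$.
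By \eqref{eq:Ig}, Lemma~\ref{lemma:product}, and the relation
$\psi(X^4)-\psi(X)\in\DD$, this sum is congruent to
$\Theta_{\Omega^-}(X^4)\psi(X^4)$ modulo $\MM$.

\medskip
Adding the two cases and applying \eqref{eq:U} gives the following
result, which reduces to Theorem~\ref{theorem:main} when $\Omega^-$ is
empty.

\begin{theorem}\label{theorem:general}
Let $T$ be a piecewise isometry with period $m$ of a lattice $L$ of rank
$r$, and let $\ell$ be a prime not dividing $2m\det L$. Then
$E+\Theta_{\Omega^-}\psi$ is the reduction modulo $2$ of a holomorphic
modular form of weight $r$ with integer coefficients on $\Gamma_1(M')$,
for some even $M'$ prime to $\ell$.
\end{theorem}

\section{Galois representations}

The passage from modular forms to Frobenius classes follows Serre
\cite{S1}. We give the argument in order to keep track of ramification.

\begin{proof}[Proof of Corollary~\ref{cor:frob}]
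Let $\ell\nmid D$ be prime, and let $f=\sum a_nX^n$ be the form of level
$M'$ given by Theorem~\ref{theorem:general}. After multiplying by
$\theta^4\equiv1\pmod2$ and replacing $M'$ with $2M'$, we may assume that
its weight is at least $3$. Then $f=\sum_ic_if_i(X^{d_i})$, where the
$c_i$ are algebraic, the $d_i$ divide $M'$, and each $f_i$ is a
normalized newform or Eisenstein eigenform of level dividing $M'$. Embed
$\overline\Q$ in $\overline\Q_2$. By Deligne's theorem
\cite[Th\'eor\`eme~6.1]{DS}, there are continuous representations
$\rho_i\colon\Gal(\overline\Q/\Q)\to GL_2(\overline\Q_2)$, unramified at
every $p\nmid M'$, such that $\tr\rho_i(\Frob_p)$ is the $p$th
coefficient of $f_i$ for these $p$. The continuous class function
\[
\Phi=\sum_{d_i=1}c_i\tr\rho_i
\]
satisfies $\Phi(\Frob_p)=a_p$ for $p\nmid M'$ and $\Phi(1)=2a_1$. By the
Chebotarev density theorem it takes values in $\Z_2$. Hence
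$\chi=(-1)^\Phi$ is a locally constant class function with $\chi(1)=1$
and $\chi(\Frob_p)=\sgn(T_p)$ for $p\nmid M'$.

By Chebotarev's theorem again, $\chi$ does not depend on $\ell$ or $f$.
Let $K$ be the fixed field of the open normal subgroup
$\{\sigma:\chi(\sigma\gamma)=\chi(\gamma)\text{ for all }\gamma\}$. Given
$p\nmid D$, we may take $\ell=p$, which shows that $K$ is unramified at
$p$ and $\chi(\Frob_p)=\sgn(T_p)$.

The last assertion follows from Serre's theorem that the coefficients of
a holomorphic modular form of integer weight with integer coefficients
are even outside a set of density zero \cite[Th\'eor\`eme~4.7]{S1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $a_p=\tr\rho(\Frob_p)$. By Serre's modularity conjecture, proved in
\cite{KW,Ki}, the $a_p$ are the Hecke eigenvalues of a modular form in
characteristic $2$, for almost all $p$. Serre \cite{S2} showed that every
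such system of eigenvalues occurs in the space of locally constant
$\overline\F_2$-valued functions on $B^\times\backslash\widehat B^\times$,
where $B=\Hu\otimes\Q$ is the quaternion algebra ramified at $2$ and
$\infty$ and $\widehat B$ is its ring of finite ad\`eles.

Because $\Hu$ has class number one, such an eigenfunction amounts to a
nonzero function $\varphi$ on $\Hu^\times\backslash(\Hu/m\Hu)^\times$,
for some even $m\ge4$, that satisfies
\[
\sum_P\varphi(Px)=a_p\varphi(x)
\]
for almost all $p$. Here $P$ runs over the primes of norm $p$ up to left
multiplication by units. (In the opposite convention for Hecke operators,
$P$ is replaced by $\bar P^{-1}$, and the argument is unchanged.) Fix $x$
with $\varphi(x)\ne0$. The group $\Hu^\times$ embeds in
$(\Hu/m\Hu)^\times$; let $R$ be a set of representatives for
$\Hu^\times\backslash(\Hu/m\Hu)^\times$, and let $U$ consist of the
$P\in\Hu$ that reduce to an element of $R$ and satisfy
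$\lambda(\varphi(Px)/\varphi(x))=1$. Then $U$ is periodic and disjoint
from $-U$, and the number of its elements of norm $p$ is $\lambda(a_p)$
modulo $2$. Take $T=-1$ on $U\cup(-U)$.
\end{proof}

\section{A quadric associated to the octavian primes}

The octonions are the algebra $\Ha\oplus\Ha t$ with
\begin{equation}\label{eq:double}
(a+bt)(c+dt)=(ac-\bar db)+(da+b\bar c)t.
\end{equation}
The conjugate of $a+bt$ is $\bar a-bt$, and the norm and trace are
defined as before. The norm is multiplicative, any two elements generate
an associative subalgebra, and
\begin{equation}\label{eq:ids}
(y\bar w)z+(y\bar z)w=\langle z,w\rangle y=\bar w(zy)+\bar z(wy),
\qquad\langle wz,y\rangle=\langle w,y\bar z\rangle.
\end{equation}
An octonion is an \emph{octavian} if its coordinates in the basis
$1,i,j,k,t,it,jt,kt$ lie in $\frac12\Z$ and the set of nonintegral
coordinates, or its complement, is either empty or one of
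\begin{equation}\label{eq:sets}
\begin{gathered}
\{1,i,t,it\},\quad\{1,j,t,jt\},\quad\{1,k,t,kt\},\quad\{1,it,jt,kt\},\\
\{1,i,j,kt\},\quad\{1,j,k,it\},\quad\{1,k,i,jt\}.
\end{gathered}
\end{equation}
The octavians form a ring $\Oc$, which as a lattice is $E_8$, the unique
lattice of rank $8$ and determinant $1$ (see \cite{Cox} or Chapter~9 of
\cite{CS}).

The results of this section are essentially known from
\cite{R,CS,CKW}, but we include proofs in the form we need. Call a
sublattice of $\Oc$ an \emph{$n$-lattice} if it has index $n^4$ and all
its norms are divisible by $n$.

\begin{lemma}\label{lemma:primary}
If $n$ is odd, then every $n$-lattice contains exactly one primary
element of norm $n$, up to sign.
\end{lemma}

\begin{proof}
With the norm $\N/n$, an $n$-lattice $\Lambda$ has determinant $1$ and is
therefore a copy of $E_8$. The $120$ pairs of minimal vectors of $E_8$
represent the $120$ classes of odd norm modulo $2$, once each. Since the
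index of $\Lambda$ is odd, $\Lambda/2\Lambda\to\Oc/2\Oc$ is an
isomorphism, and the preimage of $1$ is a class of odd norm.
\end{proof}

\begin{lemma}\label{lemma:divisors}
Let $Z\in\Oc$, and suppose that $n$ divides $\N(Z)$ but no prime factor
of $n$ divides $Z$. Then
\[
\Oc Z+n\Oc=\{Y\in\Oc:Y\bar Z\in n\Oc\}
\]
is an $n$-lattice, whose elements of norm $n$ are the right divisors of
$Z$ of norm $n$. The same holds for
$Z\Oc+n\Oc=\{Y\in\Oc:\bar ZY\in n\Oc\}$ and left divisors.
\end{lemma}

\begin{proof}
The left side is contained in the right side because $n\mid\N(Z)$. For
the reverse inclusion, choose $W\in\Oc$ with
$\langle Z,W\rangle\equiv1\pmod n$. If $Y\bar Z\in n\Oc$, then
\eqref{eq:ids} gives $Y\equiv(Y\bar W)Z\pmod{n\Oc}$. The last identity in
\eqref{eq:ids} now shows that the image of $\Oc Z$ in $\Oc/n\Oc$ is its
own orthogonal complement, so it has index $n^4$. Its norms clearly
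vanish modulo $n$. Finally, an element $Y$ of norm $n$ divides $Z$ on the
right if and only if $Z\bar Y\in n\Oc$, or equivalently
$Y\bar Z\in n\Oc$. The statements about left divisors follow by
conjugation.
\end{proof}

Let $p$ be an odd prime and $\Oc_p=\Oc/p\Oc$. The four-dimensional
totally isotropic subspaces of $\Oc_p$ correspond to the $p$-lattices, so
Lemma~\ref{lemma:primary} has the following consequence.

\begin{corollary}\label{cor:ovoid}
Every four-dimensional totally isotropic subspace of $\Oc_p$ contains the
reduction of exactly one element of $\Pp$.
\end{corollary}

In the language of finite geometry, $\Pp$ is an ovoid of the quadric
$\N=0$. It is one of the ovoids constructed from $E_8$ by Conway,
Kleidman, and Wilson \cite{CKW}.

For a nonzero isotropic vector $Z\in\Oc_p$, let $\pi(Z)$ be the element
of $\Pp$ that lies in $\Oc_pZ$. By Lemma~\ref{lemma:divisors}, it is the
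unique right divisor in $\Pp$ of any lift of $Z$, and
\begin{equation}\label{eq:pi}
\pi(Z)=P\iff Z\bar P=0\iff Z\in\Oc_pP.
\end{equation}
Thus the subspaces $\Oc_pP$ partition the $(p^4-1)(p^3+1)$ nonzero
isotropic vectors, which gives Rehm's count $|\Pp|=p^3+1$.

\section{Metacommutation}

Let $Q$ be an octavian of norm $q\ne0$. For $p\nmid2q$ we have
$\tau_Q(P)=\pi(PQ)$, so $\tau_Q$ depends only on the image of $Q$ in
$\Oc_p$, up to scaling.

\begin{theorem}\label{theorem:piecewise}
There is a piecewise rotation $T$ of $\Oc$ with period $4q$ such that for
every prime $p\nmid2q$, the domain of $T_p$ is a set of representatives
for $\Pp$ and $T_p=\tau_Q$. In particular, $\tau_Q$ is a permutation.
\end{theorem}

\begin{proof}
We may assume that no rational prime divides $Q$. No primary octavian is
congruent to its negative modulo $4\Oc$, so we can choose one class
modulo $4\Oc$ from each opposite pair of primary classes. Let $\Omega$ be
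the set of octavians that lie in the chosen classes and have norm prime
to $q$. It has period $4q$.

Let $P\in\Omega$ have norm $n$, which is odd, and let $Z=PQ$. No prime
factor of $q$ divides $Z$, because $\bar PZ=nQ$. By
Lemma~\ref{lemma:divisors}, the left divisors of $Z$ of norm $q$ are the
elements of norm $q$ in the $q$-lattice $\Lambda=Z\Oc+q\Oc$. The map
$Y\mapsto\bar YZ/q$ sends $\Lambda$ into $\Oc$ and multiplies norms by
$n/q$, so its image is an $n$-lattice. By Lemma~\ref{lemma:primary},
there is exactly one factorization $PQ=Q'P'$ with $\N(Q')=q$ and
$P'\in\Omega$. Define
\[
T(P)=P'=\overline{Q'}(PQ)/q.
\]

If $P$ is changed by an element of $4q\Oc$, then $\Lambda$ is unchanged
and $\overline{Q'}(PQ)/q$ changes by an element of $4\Oc$. Therefore $Q'$
depends only on $P$ modulo $4q$. For fixed $Q'$, the map
$x\mapsto\overline{Q'}(xQ)/q$ is an isometry. Its determinant is
positive, since the nonzero octonions form a connected set.

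It remains to check that $T$ is bijective, and since it preserves norms,
it suffices to check that it is injective. If $T(P)=P'$, then $P$ lies in
\[
\{Y\in\Oc:YQ\in\Oc P'\}.
\]
This set is an $n$-lattice, because $\Oc P'$ is an $n$-lattice containing
$n\Oc$, and right multiplication by $Q$ is a bijection of $\Oc/n\Oc$ that
multiplies norms by a unit. Hence $P'$ determines $P$, by
Lemma~\ref{lemma:primary}.
\end{proof}

Since $\det\Oc=1$, Corollary~\ref{cor:frob} now gives the second part of
Theorem~\ref{theorem:oct}.

\section{Fixed points and examples}

For $p\equiv1\pmod4$, the number of fixed points turns out to be the same
as the number found in \cite{CK} for Hurwitz primes.

\begin{proposition}\label{prop:fixed}
An element $P\in\Pp$ is fixed by $\tau_Q$ if and only if it is an
eigenvector for right multiplication by $Q$ on $\Oc_p$, or else
$\tr(P)=0$ and $\langle P,Q\rangle\equiv0\pmod p$. If $p\equiv1\pmod4$
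and $Q$ is not a scalar in $\Oc_p$, then $\tau_Q$ has
$1+\legendre{\tr(Q)^2-4q}{p}$ fixed points.
\end{proposition}

\begin{proof}
From $Q\bar P+P\bar Q=\langle P,Q\rangle$ and $P^2=\tr(P)P-p$ we obtain
\[
(PQ)\bar P=\langle P,Q\rangle P-\tr(P)P\bar Q\quad\text{in }\Oc_p,
\]
and by \eqref{eq:pi} the prime $P$ is fixed exactly when this vanishes.
Note that $Q$ and $\bar Q$ have the same eigenvectors, and that
$P\bar Q=\mu P$ implies $\langle P,Q\rangle=\tr(P\bar Q)=\mu\tr(P)$. Thus
$P$ is fixed if and only if it is an eigenvector or
$\tr(P)\equiv\langle P,Q\rangle\equiv0\pmod p$.

Because $4$ divides $\N(P-1)$, we have $\tr(P)\equiv p+1\pmod4$. Also
$|\tr(P)|\le2\sqrt p$. Hence $p\mid\tr(P)$ forces $\tr(P)=0$ and
$p\equiv3\pmod4$.

Finally, suppose $Q$ is not a scalar. The possible eigenvalues are the
roots $\mu\in\F_p$ of $\N(Q-\mu)=\mu^2-\tr(Q)\mu+q$. By
Lemma~\ref{lemma:divisors}, each root has a four-dimensional totally
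isotropic eigenspace, which contains exactly one element of $\Pp$ by
Corollary~\ref{cor:ovoid}.
\end{proof}

From now on, we identify $\Hu$ with the ring of octavians in the
quaternion algebra spanned by $1,i,t,it$.

\begin{proposition}\label{prop:hurwitz}
If $Q\in\Hu$ has prime norm $q\ne p$, then the sign of $\tau_Q$ on $\Pp$
is $\legendre{q}{p}$.
\end{proposition}

\begin{proof}
Every octonion is uniquely of the form $a+bj$ with $a,b\in\Hu\otimes\R$,
and \eqref{eq:double} holds with $j$ in place of $t$. Since $\Oc$
contains $\Hu+\Hu j$, it is contained in $\Hu^*+\Hu^*j$, where
$\Hu^*=(1+i)^{-1}\Hu$ is the dual lattice. For $u$ in the quaternion
group $Q_8=\{\pm1,\pm i,\pm t,\pm it\}$, the map
\[
\gamma_u(a+bj)=a+(ub)j
\]
is an automorphism of the octonions, and it preserves $\Oc$ because
$(u-1)\Hu^*\subseteq\Hu$. These automorphisms fix $Q$, so they commute
with $\tau_Q$.

If $a+bj$ is primary, then $a\in1+(1+i)\Hu$, and in particular $a\ne0$.
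Thus $Q_8$ acts freely on the elements of $\Pp$ with $b\ne0$. A
permutation that commutes with a free action of $Q_8$ is even, since it
is a product of translations of a single orbit and exchanges of two
orbits, all of which are even. The elements of $\Pp$ with $b=0$ represent
the $p+1$ Hurwitz primes of norm $p$ up to left multiplication by units,
because $\Hu^\times/\{\pm1\}$ maps isomorphically onto
$(\Hu/2\Hu)^\times$. On them $\tau_Q$ is Hurwitz metacommutation, whose
sign is $\legendre{q}{p}$ by \cite[Theorem~1.1]{CK}.
\end{proof}

For other primes $Q$, this formula can be false.

\begin{proposition}
The prime $Q=-2+i+j+k$ of norm $7$ acts on $\mathcal P_3$ as a product of
three $6$-cycles.
\end{proposition}

\begin{proof}
The $28$ elements of $\mathcal P_3$ are the octavians
$\pm e\pm e'\pm e''$, where $\{1,e,e',e''\}$ is one of the sets
\eqref{eq:sets}. They have trace zero, and the ten that are orthogonal to
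$Q$ are fixed by Proposition~\ref{prop:fixed}. Let $\alpha$ be the
automorphism of $\Oc$ that fixes $t$ and sends $i,j,k$ to $j,k,i$, and
let $\beta$ be the one that fixes $i,j,k$ and negates $t$. They generate
a cyclic group of order $6$ that commutes with $\tau_Q$. The other $18$
primes form three free orbits, represented by
\[
P_1=i+(1+i)t,\qquad P_2=i+(1-i)t,\qquad P_3=i+j+kt.
\]
We may replace $Q$ with $Q_0=1+i+j+k$, which is congruent to it modulo
$3$. By \eqref{eq:double},
\begin{align*}
P_1Q_0&=\big((1+i+j+k)t\big)\big(j+k+it\big),\\
P_2Q_0&=(-1+i+j-k)\big(j-(1-j)t\big),\\
P_3Q_0&=\big((1-i+j+k)t\big)\big(j+(1+j)t\big).
\end{align*}
Thus $\tau_Q$ sends $P_1$, $P_2$, and $P_3$ to $\alpha P_3$,
$\alpha\beta P_2$, and $\alpha P_1$. The orbit of $P_2$ is one
$6$-cycle, and the orbits of $P_1$ and $P_3$ together make up two more.
\end{proof}

\section{The group generated by metacommutation}

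Let $H$ be the group of permutations of $\Pp$ generated by the maps
$\tau_Q$.

\begin{lemma}
The group $H$ is doubly transitive.
\end{lemma}

\begin{proof}
Let $P$ and $A$ be distinct elements of $\Pp$. We will show that the
orbit of $A$ under the stabilizer of $P$ has more than $p^3/2$ elements.
Then every point stabilizer is transitive on the other $p^3$ points,
which proves the lemma. All calculations take place in $\Oc_p$.

We have $\langle A,P\rangle\ne0$, since otherwise $A$ and $P$ would lie
in a four-dimensional totally isotropic subspace, contrary to
Corollary~\ref{cor:ovoid}. Let $z$ range over the four-dimensional space
$\bar P\Oc_p$. Then $Pz=0$, so \eqref{eq:ids} gives
$\bar A(Az)=\langle A,P\rangle z$, and the map $z\mapsto Az$ is
injective. For at least $p^4-p^3$ values of $z$, the element $Q=1+z$ has
nonzero norm $1+\tr(z)$. For these values $\tau_Q$ fixes $P$, and the
vectors $AQ$ are distinct and nonzero. They therefore represent at least
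$p^3$ points of the projectivization of $A\Oc_p$, and they miss at most
$p^2+p+1$ points.

On the other hand, $\pi$ takes at least $p^3$ values on this projective
space. Indeed, $\pi(AP')=P'$ whenever $P'\in\Pp$ and $AP'\ne0$, while
$AP'=0$ means that $P'\in\bar A\Oc_p$, which holds for only one $P'$.
Thus $\tau_Q(A)=\pi(AQ)$ takes at least $p^3-p^2-p-1$ values, and this
number exceeds $p^3/2$ for $p\ge3$.
\end{proof}

\begin{theorem}
The group $H$ is the symmetric group on $\Pp$.
\end{theorem}

\begin{proof}
Taking $q$ to be a prime quadratic nonresidue in
Proposition~\ref{prop:hurwitz} shows that $H$ contains an odd
permutation. The automorphism $\gamma_{-1}$ from the proof of that
proposition normalizes $H$, and it acts on $\Pp$ as an involution with
$p+1\ge4$ fixed points. Let $H'$ be generated by $H$ and $\gamma_{-1}$.
It suffices to show that $H'$ contains the alternating group, since
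$[H':H]\le2$.

Suppose it does not. We use the list of finite doubly transitive groups
in \cite[\S\S7.3--7.4]{Cam}. The degree $n=p^3+1$ is even and has the odd
factor $p^2-p+1$, which excludes the affine and Suzuki groups. For the
action of $PSL_d$ on projective space with $d\ge3$, the number $n-1$ is
not a prime power. For $Sp_{2d}(2)$ with $d\ge3$, we have
$n-1=(2^d\mp1)(2^{d-1}\pm1)$, and the greatest common divisor of these
factors divides $3$, which forces $p=3$. The remaining entries of degree
$p^3+1$ show that $H'$ is contained in $P\Gamma L_2(p^3)$ or
$P\Gamma U_3(p)$, or else $p=3$ and $H'$ is contained in $Sp_6(2)$ or
$P\Gamma L_2(8)$.

The involutions in $P\Gamma L_2(p^3)$ lie in $PGL_2(p^3)$ and fix at most
two points, so the first case is impossible. The groups $PGU_3(p)$,
$Sp_6(2)$, and $P\Gamma L_2(8)$ have no subgroups of index $2$, so they
consist of even permutations. The field automorphism in
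$P\Gamma U_3(p)$ fixes $p+1$ points, so it is a product of $(p^3-p)/2$
transpositions and is even as well. This excludes the other cases.
\end{proof}

Together with Theorem~\ref{theorem:piecewise}, this establishes all of
Theorem~\ref{theorem:oct}.

\end{document}
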